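# Every non-trivial unfair noisy channel gives oblivious transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $(\gamma,\delta)$-unfair noisy channel flips each bit with a probability in $[\gamma,\delta]$ that a cheater may choose. Damgård, Kilian and Salvail showed in 1999 that it gives commitment exactly when $\delta<2\gamma(1-\gamma)$, and left open the threshold for oblivious transfer (OT). We prove that the two thresholds coincide. Throughout this range we obtain string OT against active, unbounded cheaters, at positive rate and with exponentially small error. The result follows from a general second-moment criterion, which also gives the exact threshold for every finite reversible noise process and for Gaussian noise at every signal power. We also show that the analogous bound $p+q+2\varepsilon\ge1$ for weak OT is not tight.

## 1. Introduction

Noisy channels allow unconditionally secure commitment [1]. Motivated by auctions, Chou and Bloch [2] study commitment by several bidders who share a channel. Two further demands arise in that setting. An auction that never opens the losing bids calls for general secure computation, that is, for OT. Moreover, if other users of the channel conspire with the sender or the receiver, the cheater controls part of the noise. We ask how much control can be tolerated before secure computation becomes impossible.

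The standard model is the $(\gamma,\delta)$-unfair noisy channel (UNC), where $0<\gamma\le\delta<1/2$. Each bit is flipped with a probability in $[\gamma,\delta]$. A cheater chooses this probability, and honest parties do not know it.

### Previous results

- Damgård, Kilian and Salvail [3] showed that the UNC can be simulated noiselessly if $\delta\ge2\gamma(1-\gamma)$, and that it gives commitment otherwise. Crépeau, Dowsley and Nascimento [4] studied its commitment capacity.
- OT was obtained in only part of the non-trivial range [3]. That result was repaired and extended by Damgård, Fehr, Morozov and Salvail [5], and generalized by Wullschleger [6, 7].
- If only the receiver can reduce the noise (an *elastic* channel), OT is always possible. Cascudo, Damgård, Lacerda and Ranellucci [9] proved this, following Khurana, Maji and Sahai [8].
- For passive parties, Haitner, Mazor, Shaltiel and Silbak [10] showed that agreement $\alpha$ and log-ratio leakage $\epsilon$ give OT if $\alpha\ge c\epsilon^2$. This is tight up to the constant $c$.
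- For Gaussian unfair channels, Budkuley, Joshi, Mamindlapally and Yadav [11] found the commitment threshold at unlimited power. At finite power their protocol needs a stronger condition.

To my knowledge, the OT threshold of the UNC has remained open, even for passive parties.

### New results

Let $(W_\tau)_{\tau\ge0}$ be one of the following families of channels.

- **Finite reversible noise:** $W_\tau=e^{\tau L}$, where $L\ne0$ generates a finite Markov chain that is reversible with respect to a positive distribution $\pi$.
- **Gaussian noise:** $W_\tau$ adds $\mathcal N(0,\tau)$. An honest sender has mean power at most $\Gamma$, for an arbitrary $\Gamma>0$. A cheating sender has unlimited power.

Fix $0<s_A,s_B\le T$. In each use, a cheating sender chooses $\tau\in[s_A,T]$, and a cheating receiver chooses $\tau\in[s_B,T]$. If both are honest, the noise levels form an arbitrary unknown sequence in $[\max(s_A,s_B),T]$.

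**Theorem 1.** If $T<s_A+s_B$, then OT of $k$-bit strings can be realized against active, unbounded cheaters, with error $2^{-k}$, $O(k)$ channel uses and $O(1)$ rounds. Commitment is then also possible at positive rate. If $T\ge s_A+s_B$, neither OT nor commitment is possible.

*In particular, the $(\gamma,\delta)$-UNC gives OT if and only if $\delta<2\gamma(1-\gamma)$.*

The UNC is the symmetric two-state chain, with $e^{-s_A}=e^{-s_B}=1-2\gamma$ and $e^{-T}=1-2\delta$. The case $s_A=T$ recovers the elastic channel. The impossibility half is the argument of [3]; the new part is the protocol.

By [14, 15], every non-trivial channel of this kind therefore supports all two-party computation. With private pairwise links and broadcast, it supports sealed-bid auctions that are secure with abort against any coalition.

We derive Theorem 1 from a general criterion. An *unfair source* $(\mathcal P,\mathcal A,\mathcal B)$ gives samples $X_i$ to Alice and $Y_i$ to Bob, as follows.

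- If both are honest, the pairs $(X_i,Y_i)$ are independent, with arbitrary unknown laws $P_i\in\mathcal P$.
- If Alice cheats, then given her view the $Y_i$ are independent, with laws in $\mathcal A$.
- If Bob cheats, then given his view the $X_i$ are independent, with laws in $\mathcal B$.

**Theorem 2.** Suppose that bounded measurable functions $\phi,\Phi$ of $X$ and $\psi,\Psi$ of $Y$ satisfy
$$(\mathbb E_\nu\phi)^2\le \mathbb E_\nu\Phi\quad(\nu\in\mathcal B),\qquad(\mathbb E_\mu\psi)^2\le \mathbb E_\mu\Psi\quad(\mu\in\mathcal A),\tag{1}$$
$$\inf_{P\in\mathcal P}\mathbb E_P[\phi\psi]>\Big(\sup_{P\in\mathcal P}|\mathbb E_P\Phi|\cdot\sup_{P\in\mathcal P}|\mathbb E_P\Psi|\Big)^{1/2}.\tag{2}$$
Then the source gives actively secure $k$-bit string OT with error $2^{-k}$, using $O(k)$ samples and $O(1)$ rounds.

**Corollary 3.** Let $X,Y$ be signs with honest correlation at least $\rho$. Suppose that the conditional mean of $Y$ given a cheating Alice's view always lies in $[-a,a]$, and that of $X$ given a cheating Bob's view always lies in $[-b,b]$. If $\rho>ab$, the source gives OT.

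To see this, take $\phi,\psi$ to be the identity, $\Phi=b^2$ and $\Psi=a^2$. The bound is exact, since independent noisy copies of a public sign achieve $\rho=ab$.

Section 7 proves the separate result on weak OT.

### The method

In the setting of Corollary 3, multiplying $n$ samples replaces $(\rho,a,b)$ by $(\rho^n,a^n,b^n)$. The correlation becomes tiny, but the ratio $\rho/(ab)$ is raised to the $n$th power.

We then keep only those blocks of about $\rho^{-n}$ products on which each party's signs are constant. Correlation accumulates linearly over a block, while the cheater's extra information accumulates quadratically in his bias. After balancing the two sides, the result is an almost fair binary symmetric channel (BSC). This selection step is Maurer's advantage distillation [19], whose quadratic behaviour was exploited in [10]. The preceding product step is what makes the threshold exact.

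An active cheater could select blocks that favour him. To prevent this, each party also accepts a few random blocks, much like decoy states in quantum key distribution [20]. These decoys let the honest party estimate a nonnegative quantity that controls the cheater's knowledge.

The last two stages adapt known techniques from OT combiners [13, 21], algebraic-geometry secret sharing [22] and privacy amplification [23].

## 2. Definitions and cited tools

The parties also have a noiseless channel. In string OT, Alice inputs $m_0,m_1$, and Bob inputs $c\in\{0,1\}$ and receives $m_c$.

A protocol has *error* $\eta$ if two conditions hold. First, honest parties obtain the correct output except with probability $\eta$. Second, every cheater has a simulator with access only to the ideal functionality, with abort allowed. For every honest input, the simulator must reproduce the joint law of the cheater's view and the honest output within total variation distance $\eta$. Our simulators do not rewind, and we place no bound on their running time.

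We use two published results.

**Fact A** [12, 13, 14, 15]. Let $\mathbb F$ be a finite field. In oblivious linear evaluation (OLE), Alice inputs $a,b\in\mathbb F$, and Bob inputs $c\in\mathbb F$ and receives $ac+b$. For every $\eta>0$, some finite protocol realizes OLE with error $\eta$ against active cheaters, using a fair BSC with crossover probability $1/5$.

**Fact B** [16, 17, 18]. For every $t=64^i$, $i\ge1$, there is a curve over $\mathbb F_{4096}$ with genus $\mathfrak g\le t$ and more than $63t$ rational points. Its one-point codes at a distinguished rational point $P_\infty$ can be constructed in polynomial time. Such a code with designed distance $d$ can be efficiently decoded from $\lfloor(d-1-\mathfrak g)/2\rfloor$ errors.

We also use Hoeffding's inequality and the bounded-differences inequality for random permutations [24]. "With high probability" (w.h.p.) means except with probability exponentially small in the number of samples. Constants may depend on the source, but not on the cheater or on the sequence $(P_i)$.

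It is convenient to enlarge the cheater's view with extra information. Let $\mathcal G$ be a set of distributions. We say that the honest party's values are **$\mathcal G$-hidden with at most $x$ exposures** if the view can be enlarged so that, w.h.p., one of the following holds:

- the honest party has aborted; or
- given the enlarged view, the values are independent, at most $x$ of them are known, and each of the others has a law in $\mathcal G$.

After each stage, an honest party uses only the output values of that stage.

## 3. From an unfair source to an almost fair channel

**Proposition 4.** Assume (1) and (2), and fix $0<\theta<1/4$. There is a constant-round protocol that uses $O(N)$ samples, gives each party $N$ signs, and has these properties.

1. If both parties are honest, the coordinatewise product of their outputs can be coupled with an i.i.d. sign vector of mean $3/5$ so that, w.h.p., nobody aborts and the two vectors differ in at most $\theta N$ places.
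2. Against any cheater, the honest signs are $\mathcal G_1$-hidden with at most $4\theta N$ exposures. Here $\mathcal G_1$ consists of the two sign distributions with means $\pm3/5$.

Conditions (1) and (2) are invariant under $(\phi,\Phi)\mapsto(c\phi,c^2\Phi)$ for $c>0$, and likewise for $(\psi,\Psi)$. By rescaling the two sides separately, we may assume that $|\phi|,|\psi|\le1/2$ and that, for all $P\in\mathcal P$,
$$\mathbb E_P[\phi\psi]\ge\rho,\qquad|\mathbb E_P\Phi|,\ |\mathbb E_P\Psi|\le\kappa,\qquad\text{where }0<\kappa<\rho<1.\tag{3}$$

### 3.1 The protocol

The constants $n,m\in\mathbb N$ and $0<\xi\le\zeta<1$ are chosen below. For $r\in\{\pm1\}^m$ and $K\in\mathbb R^m$, define
$$\omega_0(r)=\tfrac12\Big[\prod_i(1+r_i)+\prod_i(1-r_i)\Big],\qquad\omega(r)=\omega_0(r)+\xi,$$
$$Q(r,K)=\tfrac14\Big[\prod_i(1+2r_i+K_i)+\prod_i(1-2r_i+K_i)+2\Big]-\tfrac52\,\omega_0(r)+\tfrac{25}{16}+\sum_iK_i.$$
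Thus $\omega_0$ equals $2^{m-1}$ on the two constant strings and $0$ elsewhere. Put $M=4^{m+1}N$.

1. **Calibrate.** Draw $(nm+1)M$ samples. Alice announces a random permutation, which splits them into $M$ calibration samples and $M$ blocks. Each block is an $m\times n$ array. For each calibration sample, Bob announces a random sign of mean $\psi(Y)$. Alice multiplies these signs by the corresponding $\phi(X)$ and averages, obtaining $\hat\rho$. She sets $\lambda=\rho/\max(\rho,\hat\rho)$.

2. **Multiply.** For each row $i$ of each block, Alice announces a uniform sign $\sigma_i$. She privately draws a sign $S_i$ of mean $\sigma_i\lambda^n\prod_l\phi(X_{il})$ and sets $K_i'=\prod_l\Phi(X_{il})$. Bob privately draws a sign $R_i$ of mean $\sigma_i\prod_l\psi(Y_{il})$ and sets $K_i=\prod_l\Psi(Y_{il})$.

3. **Select.** Alice flags each block with probability $2^{-m}\omega(S)$ and announces her flags. Bob then does the same, with probability $2^{-m}\omega(R)$. A block is *kept* if both flag it.

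4. **Test.** Alice's *score* for a block is $Q(S,K')/\omega(S)$, and Bob's is $Q(R,K)/\omega(R)$. Each party marks each kept block independently with probability $1/2$ and announces the marks. A party aborts if its scores on its own marked blocks sum to more than $\theta\zeta N/4$.

5. **Output.** A kept block *survives* if neither party marked it. Abort if fewer than $N$ blocks survive. Otherwise Alice announces a uniformly random ordered list of $N$ distinct survivors. For each, Alice outputs $S_1$ and Bob outputs $R_1$.

### 3.2 Security

The following lemma is the main step.

**Lemma 5.** Let $(R_i,K_i)$, $i\le m$, be independent pairs, where $R_i$ is a sign, $K_i$ is bounded, and $(\mathbb ER_i)^2\le \mathbb EK_i$. Let $\mathbb E^*$ denote expectation after reweighting by $\omega(R)$, and put $g=\mathbb E^*[Q(R,K)/\omega(R)]$. Then $g\ge0$.

Moreover, for every $\theta>0$ there is $\zeta\in(0,1)$, independent of $m$, such that $g\le\zeta$ and $\xi\le\zeta$ imply $|\mathbb E^*R_1|\le3/5+\theta$.

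*Proof.* Write
$$\beta_i=\mathbb ER_i,\qquad L_\pm=\prod_i(1\pm\beta_i),\qquad Z=\tfrac12(L_++L_-),\qquad B=\sum_i\beta_i^2.$$
Independence gives $\mathbb E\omega_0(R)=Z$ and
$$\mathbb E\prod_i(1\pm2R_i+K_i)\ge\prod_i(1\pm\beta_i)^2=L_\pm^2.$$
Also $1-B\le L_+L_-\le1$. Therefore
$$g\,(Z+\xi)=\mathbb EQ\ \ge\ Z^2-\tfrac52Z+\tfrac{25}{16}+B=\big(Z-\tfrac54\big)^2+B=:D.$$
This proves $g\ge0$.

If $g\le\zeta$, then $D\le\zeta(9/4+\sqrt D)$. Hence $Z\to5/4$ and $B\to0$ as $\zeta\to0$, uniformly in everything else. Since $r_1(1\pm r_1)=\pm(1\pm r_1)$,
$$|\mathbb E^*R_1|=\frac{\big|\tfrac12(L_+-L_-)+\xi\beta_1\big|}{Z+\xi}\le\frac{\sqrt{Z^2-1+B}+\xi}{Z+\xi}.$$
The right side tends to $(3/4)/(5/4)=3/5$. ∎

Fix this $\zeta$.

*Proof of Proposition 4(2).* Suppose Alice cheats, and give her the calibration samples. Given her view after step 2, Bob's rows are independent. Multiplying the inequalities (1) along a row gives $(\mathbb ER_i)^2\le \mathbb EK_i$.

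Her flags are functions of her view, and each of Bob's flags depends only on its own block. So the blocks remain conditionally independent after step 3. The law of each kept block is reweighted by $\omega(R)$, as in Lemma 5. Let $g_j\ge0$ be the conditional mean score of kept block $j$, and call the block *bad* if $g_j>\zeta$.

Suppose more than $\theta N$ blocks are bad. Then Bob's test sum has conditional mean above $\theta\zeta N/2$. It has $O(N)$ independent terms, each bounded by a constant, so he aborts w.h.p.

Otherwise, give Alice all of Bob's data in the bad blocks and in the blocks he marked. This determines his test result and leaves the other blocks' laws unchanged. Each remaining output sign has mean at most $3/5+\theta$ in absolute value. Its law is therefore a mixture of the two laws in $\mathcal G_1$ and a constant sign, with weight at most $5\theta/2$ on the constant.

Tell Alice the mixture component of each sign. Independence is preserved, and w.h.p. at most $3\theta N$ further signs become known.

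The argument for a cheating Bob is the same, since $0<\lambda\le1$ preserves the inequality $(\mathbb ES_i)^2\le \mathbb EK_i'$. ∎

### 3.3 Correctness

*Proof of Proposition 4(1).* Let $\bar P$ be the average of the laws $P_i$. It satisfies (3). Call a block *ideal* if its samples are i.i.d. with law $\bar P$ and Alice uses $\lambda^*=\rho/\mathbb E_{\bar P}[\phi\psi]$.

We first show that the block average of any fixed bounded function of a block's samples and coins is, w.h.p., within any fixed tolerance of its ideal expectation.

Given the permutation and $\lambda$, the blocks are independent, so the average concentrates around its conditional mean. Replacing $\lambda$ by $\lambda^*$ changes that mean by $O(|\lambda-\lambda^*|)$. The resulting function of the permutation changes by $O(1/M)$ under a transposition, so it concentrates too. Its expectation is within $O(1/M)$ of the ideal one, by comparing sampling with and without replacement. The same reasoning shows that $\hat\rho$ concentrates at $\mathbb E_{\bar P}[\phi\psi]$, and hence that $\lambda$ concentrates at $\lambda^*$.

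It remains to compute in an ideal block. Put
$$\epsilon=\rho^n,\qquad m=\lceil(\ln2)/\epsilon\rceil.$$
The rows are i.i.d., and the public signs make each row invariant under $(S_i,R_i)\mapsto(-S_i,-R_i)$. Hence $S$ is uniform, and
$$\mathbb E[R_i\mid S_i=1]=\epsilon,\qquad \mathbb E[K_i\mid S_i=1]=\bar\kappa,\qquad|\bar\kappa|\le\kappa^n.$$
As $n\to\infty$ we have $m\epsilon\to\ln2$. Because $\kappa<\rho$, we also have $m\bar\kappa\to0$. Since $Q$ is even in $r$,
$$\begin{aligned}\mathbb E[\omega_0(S)Q(R,K)]&=\mathbb E[Q(R,K)\mid S=(1,\dots,1)]\\&=\tfrac14\big[(1+2\epsilon+\bar\kappa)^m+(1-2\epsilon+\bar\kappa)^m+2\big]\\&\qquad-\tfrac54\big[(1+\epsilon)^m+(1-\epsilon)^m\big]+\tfrac{25}{16}+m\bar\kappa\\&\longrightarrow\tfrac14\big[4+\tfrac14+2\big]-\tfrac54\big[2+\tfrac12\big]+\tfrac{25}{16}=0.\end{aligned}$$
The same holds with the parties exchanged. Also
$$\mathbb E[\omega_0(S)\omega_0(R)]=\tfrac12\big[(1+\epsilon)^m+(1-\epsilon)^m\big]\to\tfrac54,$$
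$$\mathbb E[S_1R_1\,\omega_0(S)\omega_0(R)]=\tfrac12\big[(1+\epsilon)^m-(1-\epsilon)^m\big]\to\tfrac34.$$

These limits are uniform in $\bar P$. Choose $n$ large, and then $\xi\le\zeta$ small, so that the following hold for ideal blocks.

- Bob's expected test sum, $2N\,\mathbb E[\omega(S)Q(R,K)]$, is at most $\theta\zeta N/8$, and so is Alice's.
- The expected number of survivors, $N\,\mathbb E[\omega(S)\omega(R)]$, is at least $6N/5$.
- Given survival, the probability that $S_1\ne R_1$ is within $\theta/8$ of $1/5$.

By concentration, w.h.p. nobody aborts and the fraction of disagreeing outputs is within $\theta/2$ of $1/5$. Given their number, the disagreements occupy a uniformly random set of positions, by step 5.

An i.i.d. sign vector of mean $3/5$ has the same two properties. Couple the vectors so that one set of $-1$ positions contains the other. They then differ in at most $\theta N$ places w.h.p. ∎

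## 4. From the almost fair channel to imperfect OLEs

Let $q=4096$ and $\mathbb F=\mathbb F_q$. Let $\mathcal G_2$ consist of the uniform distributions on the $q^2$ lines $\{(z,\alpha z+\beta):z\in\mathbb F\}$.

**Proposition 6.** There is a constant-round protocol that uses $O(t)$ samples and gives Alice pairs $(a_j',b_j')$ and Bob pairs $(c_j',y_j')$ in $\mathbb F^2$, for $j\le30t$, with these properties.

1. If both parties are honest, then w.h.p. $y'_j=a_j'c_j'+b_j'$ for all but at most $t$ indices.
2. Against any cheater, the honest pairs are $\mathcal G_2$-hidden with at most $t$ exposures.

*Proof.* Take a protocol $\Pi$ from Fact A whose error $\eta$ satisfies $2q^3\eta\le1/100$. Say it uses the BSC $n_0$ times. Apply Proposition 4 with $N=30tn_0$ and $\theta=1/(400n_0)$.

Each pair of output signs emulates one channel use. The sender announces the input times her sign, and the receiver multiplies this by his sign.

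Suppose the honest party's sign has mean $3\sigma/5$, where $\sigma=\pm1$ is known to the cheater. Then the emulation is exactly a fair BSC with crossover $1/5$. For a cheating sender, the announcement times $\sigma$ is the channel input. For a cheating receiver, it is the channel output.

Run $30t$ copies of $\Pi$ in lockstep, with independent uniform inputs. A party that aborts one copy uses a fresh uniform pair for that copy and continues with the others.

*Honest parties.* With the coupled i.i.d. noise, the copies fail independently, each with probability at most $\eta$. The actual noise differs in at most $\theta N<t/10$ places. This proves (1).

*One copy against a cheater.* For a law $p$ on $\mathbb F^2$, define its *defect* $\Delta(p)$ as the least $w$ such that $p=(1-w)p'+wp''$, with $p'\in\operatorname{conv}\mathcal G_2$ and $p''$ an arbitrary law.

Suppose $p$ is within total variation $d$ of a mixture of lines with weights $w_\ell$. Then $p$ dominates pointwise the combination of lines with weights $(w_\ell-qd)_+$. Hence $\Delta(p)\le q^3d$.

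In an ideal OLE, the conditional law of the honest pair lies in $\operatorname{conv}\mathcal G_2$. This remains true after an abort, since the uniform law is a mixture of lines. In $\Pi$, the conditional law is therefore at expected distance at most $2\eta$ from $\operatorname{conv}\mathcal G_2$. Its expected defect is at most $1/100$, for every cheater.

For a partial history $h$ of one copy, as seen by the cheater, let $F(h)\in[0,1]$ be the largest expected final defect over all continuation strategies. Then $F(\varnothing)\le1/100$. A move by the cheater cannot increase $F$, and an honest move preserves it in expectation.

*All copies against a cheater.* At most $4\theta N=0.3t$ copies use an exposed sign. Reveal all honest data in these copies.

Given the cheater's whole view, the honest states of the other copies are independent, and each has the law determined by its own history. This follows by induction on rounds: the cheater's moves are functions of his view, and an honest move depends only on its own copy.

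In each honest round, the values of $F$ therefore change independently and with mean zero. There are $O(1)$ rounds, so by Hoeffding's inequality the final defects sum to at most $0.4t$ w.h.p.

For each copy, now reveal the mixture component: either a line or, with probability equal to the defect, the pair itself. W.h.p. this exposes at most $t/2$ further pairs, which proves (2). ∎

## 5. String OT: proof of Theorem 2

Let $t$ be a power of $64$ and take the curve of Fact B. Let $V$ be the space of functions whose only pole is at $P_\infty$, of order at most $13t$. Fix disjoint sets of $30t$ and $10t$ other rational points. Identify $f\in V$ with its vector of values on the first set, and write $f^\circ$ for its values on the second. Products of vectors are coordinatewise.

We need three properties.

- **(C1)** For any set $I$ of at most $t$ coordinates, the map $f\mapsto(f^\circ,f_I)$ is onto. This follows from Riemann–Roch, since $13t-11t\ge2\mathfrak g-1$.
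- **(C2)** There is a linear map $\Lambda$ with $\Lambda(fg)=f^\circ g^\circ$ for all $f,g\in V$. Indeed, a function of pole order at most $26t$ is determined by $30t$ values.
- **(C3)** There is a matrix $H$ with at most $5t$ rows that annihilates every product $fg$, such that any vector of weight at most $t$ can be efficiently recovered from its image under $H$. Take a parity-check matrix of the code of pole order $26t$. That code has dimension above $25t$ and designed distance $4t$.

**Protocol.** Alice has $m_0,m_1\in\mathbb F^{t/2}$, and Bob has $c\in\{0,1\}$. They first run Proposition 6, which does not use these inputs.

1. Bob picks $v\in V$ uniformly subject to $v^\circ=(c,\dots,c)$. He sends $d=v-c'$.
2. Alice picks a uniform $a\in V$ and independent uniform matrices $G_0,G_1\in\mathbb F^{(t/2)\times10t}$. She sets
$$b=b'-a'd,\qquad u_0=\Lambda b,\qquad u_1=\Lambda b+a^\circ.$$
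She sends $e=a-a'$, $Hb$, both matrices, and $m_i+G_iu_i$ for $i=0,1$.
3. Bob computes $y=y'+ev$. He finds $z$ of weight at most $t$ with $Hz=Hy-Hb$, and decrypts $m_c$ using $\Lambda(y-z)$ in place of $u_c$. If decoding fails he outputs $0$. In either case he sends nothing further.

**Correctness.** Put $z=y'-a'c'-b'$, which has weight at most $t$ w.h.p. Then $y=av+b+z$. By (C3), Bob finds $z$. By (C2), $\Lambda(y-z)=c\,a^\circ+\Lambda b=u_c$.

In both security arguments, the simulator runs the honest party through Proposition 6 and generates the enlarged view. We condition on a view with no abort and with an exposed set $I$ of size at most $t$. An abort at that stage is simulated exactly, and all other views have exponentially small total probability.

**Cheating Alice.** Outside $I$, the coordinates of $c'$ are independent and uniform. On $I$, the vector $v$ is uniform for either value of $c$, by (C1). So $d$ is uniform, and Alice's entire view is independent of $c$.

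The simulator plays Bob with input $0$. For each $i\in\{0,1\}$, it then samples $m_i^*$ from the conditional law of Bob's output given this view and input $i$. It submits $(m_0^*,m_1^*)$ to the ideal OT. For either input of Bob, this reproduces the joint law of view and output exactly.

**Cheating Bob.** Given his view and $d$, the vector $a'$ is known on $I$ and uniform elsewhere, and $b'$ is a known affine function of $a'$. Thus $e$ reveals only $a_I$ about $a$. Given $e$, the vectors $b,u_0,u_1$ are known affine functions of $a$.

The message $Hb$ imposes at most $5t$ further affine constraints. So $a$ is uniform on an affine subspace of $V$ of codimension at most $6t$.

Consequently $(u_0,u_1)$ is uniform on an affine space. By (C1), the difference $u_1-u_0=a^\circ$ ranges over a space of dimension at least $4t$. Hence there is an index $c^*$, determined before the matrices are drawn, such that $u_{1-c^*}$ ranges over a space of dimension at least $2t$.

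Condition further on $G_{c^*}$ and $G_{c^*}u_{c^*}$. Then $u_{1-c^*}$ is still uniform on an affine space of dimension at least $3t/2$. The independent matrix $G_{1-c^*}$ maps this space onto $\mathbb F^{t/2}$ except with probability at most $q^{-t}$. When it does, the ciphertext of $m_{1-c^*}$ is uniform given everything else Bob sees.

The simulator therefore computes $c^*$, obtains $m_{c^*}$ from the ideal OT, and uses $0$ for the other message.

The protocol transfers $6t$-bit strings using $O(t)$ samples, with error $e^{-\Omega(t)}$. Take $t$ to be the least power of $64$ above $Ck$, for a sufficiently large constant $C$. This proves Theorem 2. ∎

Honest parties run in polynomial time, counting local sampling and arithmetic on samples at unit cost.

## 6. Proof of Theorem 1

By Jensen's inequality, condition (1) is preserved under mixtures of laws. For the positive results, assume $T<s_A+s_B$.

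**Finite reversible noise.** An honest Alice sends i.i.d. symbols with law $\pi$.

If Alice cheats, Bob's output has law $W_\tau(x,\cdot)$ with $\tau\ge s_A$. This is a mixture of rows of $W_{s_A}$. If Bob cheats and sees $y$, then by reversibility Alice's input has law $W_\tau(y,\cdot)$. This is a mixture of rows of $W_{s_B}$.

The operator $L$ is self-adjoint, negative semidefinite and nonzero on $L^2(\pi)$. So there is a real function $f$ with $Lf=-rf$, $r>0$ and $\mathbb E_\pi f^2=1$. Each $W_s$ is invertible, and we set
$$\phi=\psi=f,\qquad\Psi=W_{s_A}^{-1}\big[(W_{s_A}f)^2\big],\qquad\Phi=W_{s_B}^{-1}\big[(W_{s_B}f)^2\big].$$
Then (1) holds with equality on the relevant rows. For honest parties both marginals are $\pi$, so
$$\mathbb E\Psi=e^{-2rs_A},\qquad \mathbb E\Phi=e^{-2rs_B},\qquad \mathbb E[\phi\psi]=e^{-r\tau}\ge e^{-rT}.$$
Thus (2) is exactly the condition $T<s_A+s_B$.

**Gaussian noise.** An honest Alice sends $X\sim\mathcal N(0,\Gamma)$.

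If Alice cheats, the law of $Y$ is a mixture of normal laws of variance $s_A$. If Bob cheats, the conditional law of $X$ is normal with variance at least $s^*=\Gamma s_B/(\Gamma+s_B)$. It is therefore a mixture of normal laws of variance $s^*$.

For $h>0$, define the bounded functions
$$f(x)=\frac{\sin hx}{h},\qquad w_s(x)=e^{-h^2s}\,\frac{1-e^{2h^2s}\cos2hx}{2h^2}.$$
Under $\mathcal N(z,s)$, both $(\mathbb Ef)^2$ and $\mathbb Ew_s$ equal $e^{-h^2s}\sin^2(hz)/h^2$. So $\phi=\psi=f$, $\Psi=w_{s_A}$ and $\Phi=w_{s^*}$ satisfy (1).

As $h\to0$, uniformly over the honest noise levels,
$$\mathbb E[\phi\psi]\to\Gamma,\qquad \mathbb E\Psi\to\Gamma+\tau-s_A,\qquad \mathbb E\Phi\to\Gamma-s^*=\frac{\Gamma^2}{\Gamma+s_B}.$$
Since $0<\Gamma+\tau-s_A\le\Gamma+T-s_A<\Gamma+s_B$, condition (2) holds for small $h$.

**Positive-rate commitment.** We use a standard reduction. Alice picks a random polynomial of degree below $3k$ over $\mathbb F_{2^k}$ whose values at $k$ fixed points form her message. She evaluates it at $4k$ other points, grouped into $2k$ pairs. Bob obtains one random value from each pair by OT. These $2k$ values are independent of the message.

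To open, Alice sends the polynomial and Bob checks his values. At most one polynomial is within Hamming distance $k/2$ of the values she submitted. Any other disagrees with them in more than $k/4$ pairs, and so passes with probability at most $2^{-k/4}$. This commits to $k^2$ bits with $O(k^2)$ channel uses and error $2^{-\Omega(k)}$.

**Impossibility, following [3].** Suppose $T\ge s_A+s_B$. Emulate the channel as follows: the sender applies $W_{s_B}$ and sends the result noiselessly, and the receiver applies $W_{T-s_B}$.

Honest parties get noise level $T$. A cheating receiver gets level $s_B$, and a cheating sender faces level $T-s_B\in[s_A,T]$. The unfair channel permits all three. A secure protocol over it would therefore give unconditionally secure OT or commitment from noiseless communication, which is impossible. ∎

## 7. The analogous bound for weak OT is not tight

In Wullschleger's passive $(p,q,\varepsilon)$-weak OT [6], Alice receives bits $(x_0,x_1)$ and Bob receives bits $(c,y)$. The error bit $E=x_c\oplus y$ equals $1$ with probability at most $\varepsilon$. Given her view and $E$, Alice predicts $c$ with advantage at most $p$. Given his view and $E$, Bob predicts $x_{1-c}$ with advantage at most $q$. Here advantage means $2\Pr[\text{correct}]-1$.

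A noiseless simulation rules out OT when $p+q+2\varepsilon\ge1$ [3, 6], and the known protocols do not reach this bound in general. In contrast with Theorem 1, it cannot be reached.

**Theorem 7.** There is a weak OT with $p+q+2\varepsilon=152/153$ from which even passively secure OT is impossible.

*Proof.* Work in $\mathbb Z_8$. Encode $(x_0,x_1)=00,01,11,10$ as $X=0,2,4,6$, and $(c,y)=00,11,01,10$ as $Y=1,3,5,7$. Then $E=0$ exactly when $X-Y=\pm1$.

Consider the following noiseless protocol. A uniform even element $W$ is made public. Bob sets $Y=W\pm1$ with a uniform sign. Alice sets $X=W+A$, where $A=0,2,-2,4$ with probabilities $\frac{46}{51},\frac2{51},\frac2{51},\frac1{51}$.

The error probability is $\varepsilon=3/51$. Given $(X,W,E)$, the bit $c$ is determined if $A=\pm2$ and is uniform otherwise. So $p=4/51$.

Given $(Y,E)$, the bit $x_{1-c}$ is uniform, and $W$ is an observation of it through a BSC. Its crossover probability $r_E$ is $r_0=1/24$ or $r_1=1/3$.

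Define a weak OT with the same $(X,Y)$ and the same view $(X,W)$ for Alice. A curious Bob does not see $W$. He sees $(Y,E)$ and, independently with probability $(1-2r_E)^2$, the bit $x_{1-c}$. His advantage is
$$q=\frac{48}{51}\cdot\frac{121}{144}+\frac3{51}\cdot\frac19=\frac{122}{153},$$
so $p+q+2\varepsilon=152/153$.

An erasure channel that reveals its input with probability $(1-2r)^2$ is *less noisy* than a BSC with crossover $r$. That is, its output has at least as much mutual information with any variable jointly distributed with the input. This order is preserved under products of channels [25].

Suppose some protocol obtains bit OT with vanishing error from this weak OT. Run it with uniform inputs on the noiselessly generated samples. Correctness and Alice's view are unchanged.

Let $K$ be the bit Bob did not choose. Let $J$ consist of his input, his coins, the protocol's messages, and all the $Y_i$ and $E_i$. Given $J$, the vector $\mathbf W$ of public elements and the vector $\mathbf V$ of erasure outputs arise from the same hidden bits through the two product channels. Hence
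$$I(K;J,\mathbf W)\le I(K;J,\mathbf V)\to0.$$
We would thus have passively secure OT from noiseless communication, which is impossible. ∎

## 8. What remains open

The rate in Theorem 1 is positive, but our protocol's rate is extremely small near the threshold, and we do not determine the OT capacity. The criterion of Theorem 2 is exact for the channels of Theorem 1; we do not claim that it is necessary for arbitrary sources. The exact threshold for weak OT also remains open.
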